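\documentclass[oneside]{elsart}
\usepackage{amsmath}

\begin{document}
\begin{frontmatter}
\title{Mixed phases of soluble multi-spin glass models: a parity rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spherical van Hemmen model with random $p$-spin couplings, $p\geq 3$, is
known to have no stable phase with both ferromagnetic and spin-glass order.
We solve this problem without the spherical simplification. For $\pm 1$
patterns, and for Ising spins or any other even distribution of bounded
spins, we prove that a mixed phase occurs if and only if $p$ is even. For
Gaussian patterns it never occurs. For Ising and spin-$S$ variables it is
also absent for every symmetric log-concave distribution of patterns. The
proofs of absence cover all positive temperatures and all combinations of
ferromagnetic multi-spin interactions.
\end{abstract}
\end{frontmatter}

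\section{Introduction}

A basic question about a disordered magnet is whether a spontaneous
magnetization can coexist with spin-glass order. In mean-field $p$-spin
models with independent couplings and a ferromagnetic term, replica
calculations find such a mixed phase for both spherical
\cite{hertz,gillin,crisanti} and Ising \cite{gns} spins.

The same question can be asked without replicas in the model of van Hemmen
\cite{vh,vec}, whose couplings are built from a few random patterns. For
$p=2$ and Ising spins, the answer depends on the distribution of the patterns
\cite{vec}. A mixed phase is found for bimodal patterns and is not found for
Gaussian ones \cite{nogueira}, and further mixed phases appear for spin 1
with crystal and random fields \cite{magalhaes}. Muzy, Vieira and Salinas
\cite{mvs} introduced the $p$-spin version of the model. Working with
spherical spins, bimodal patterns and ferromagnetic pair interactions, they
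showed that the mixed solution is never stable for $p\geq 3$. Their
calculation relies on the closed form of the spherical entropy. We know of no
corresponding result for Ising or other bounded spins.

Here we treat an arbitrary even distribution of bounded spins, with any
combination of ferromagnetic $n$-spin terms. For bimodal patterns, we prove
that the conclusion of Ref.~\cite{mvs} holds for every odd $p\geq 3$ and
fails for every even $p$. We also exclude the mixed phase for wide classes of
continuous patterns. The equations of state can no longer be solved
explicitly. We therefore take the local magnetizations of a supposed mixed
state and build from them ferromagnetic and spin-glass states, one of which
must have a lower free energy.

Section 2 gives the free energy and the trial inequality on which these
comparisons rest. Section 3 contains the results on mixed phases and their
consequences for the phase diagrams. Conclusions are drawn in Section 4.

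\section{The van Hemmen model with bounded spins}

We consider the zero-field Hamiltonian
\begin{equation}
\mathcal{H}=-\sum_{i_{1}<\dots <i_{p}}J_{i_{1}\dots i_{p}}
\sigma _{i_{1}}\cdots \sigma _{i_{p}}
-Nu\Big(\frac{1}{N}\sum_{i=1}^{N}\sigma _{i}\Big),\qquad p\geq 3,
\end{equation}
with
\begin{equation}
J_{i_{1}\dots i_{p}}=\frac{J_{p}}{p!N^{p-1}}
\sum_{(\alpha _{1}\dots \alpha _{p})}
\xi _{i_{1}}^{(\alpha _{1})}\cdots \xi _{i_{p}}^{(\alpha _{p})},\qquad
u(m)=\sum_{n\geq 2}\frac{J_{0n}}{n!}m^{n}.
\end{equation}
The first sum runs over the permutations of $1,\dots ,p$, and $J_{p}>0$. The
second is a finite sum with $J_{0n}\geq 0$, not all zero. By pair
interactions we mean $u=J_{0}m^{2}/2$. The pattern variables
$\xi _{i}^{(\alpha )}$ are independent, with a common symmetric distribution
of variance $0<v<\infty $. Bimodal patterns take the values $\pm 1$. We write
$\langle \cdots \rangle $ for the average over the patterns at one site, and
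\begin{equation}
X=\xi ^{(1)}+\dots +\xi ^{(p)},\qquad \langle X^{2}\rangle =pv.
\end{equation}

Each spin is weighted by an even probability measure $\rho $ of bounded
support, scaled so that the largest value of the spin is $1$. Let
\begin{equation}
\phi (y)=\ln \int e^{y\sigma }d\rho (\sigma ),\qquad
g(t)=\sup_{y}\,[ty-\phi (y)].
\end{equation}
Both functions are even and convex. Moreover $0<\phi ''\leq 1$,
$g\geq g(0)=0$, and $g$ is finite on $(-1,1)$. We say that the spins are of
GHS type if $\phi '$ is concave on $[0,\infty )$, which is the single-site
Griffiths--Hurst--Sherman inequality \cite{emn}. Ising, spin-$S$ and
uniformly distributed spins are examples. This property is assumed only where
stated.

Introduce $m=N^{-1}\sum_{i}\sigma _{i}$ and
$m_{\alpha }=N^{-1}\sum_{i}\xi _{i}^{(\alpha )}\sigma _{i}$. By the law of
large numbers, for almost all patterns these variables stay in a bounded set,
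and $\mathcal{H}=-N[u(m)+J_{p}m_{1}\cdots m_{p}/p!]+O(1)$ uniformly in the
spins. Their scaled cumulant generating function tends to
\begin{equation}
\Lambda (h,k_{1},\dots ,k_{p})=\Big\langle \phi \Big(h+\sum_{\alpha }
k_{\alpha }\xi ^{(\alpha )}\Big)\Big\rangle .
\end{equation}
Since $\Lambda $ is everywhere finite and differentiable, the
G\"{a}rtner--Ellis theorem gives a large-deviation principle whose rate
function $I$ is the Legendre transform of $\Lambda $ \cite{dz}. As for $p=2$
\cite{vec,dorlas}, Varadhan's lemma then gives the free energy per spin,
$-T\Psi $, with
\begin{equation}
\Psi =\max \Big\{U(m)+\frac{\beta J_{p}}{p!}m_{1}\cdots m_{p}
-I(m,m_{1},\dots ,m_{p})\Big\},  \label{var}
\end{equation}
where $\beta =1/T$ and $U=\beta u$. The Gibbs measure concentrates on the
global maximizers, which we call the stable states.

The function $I$ is convex, even in each argument, and symmetric in the
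$m_{\alpha }$. Taking absolute values of all the arguments cannot lower the
expression in Eq.~(\ref{var}). If the $|m_{\alpha }|$ are unequal, replacing
them by their mean raises their product and does not raise $I$. We may thus
take $m\geq 0$ and $m_{1}=\dots =m_{p}=Q/p\geq 0$. The $p$-spin term becomes
$bQ^{p}$, with $b=\beta J_{p}/(p!\,p^{p})$. A state is \emph{mixed} if $m>0$
and $Q>0$. We denote by $\Psi _{F}$ and $\Psi _{SG}$ the maxima restricted to
$Q=0$ and to $m=0$. They are also the values of $\Psi $ for $J_{p}=0$ and for
$u=0$, respectively.

At a maximizer, the gradient of the smooth part of Eq.~(\ref{var}) is a
subgradient of the convex function $I$. Legendre duality therefore gives the
equations of state
\begin{equation}
m=\langle \mu \rangle ,\qquad Q=\langle X\mu \rangle ,\qquad
\mu (X)=\phi '(h+kX),  \label{state}
\end{equation}
where $h=U'(m)$ and $k=pbQ^{p-1}$. It also gives
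$I=\langle g(\mu )\rangle $, so that
\begin{equation}
\Psi +\langle g(\mu )\rangle =U(m)+bQ^{p}.  \label{equal}
\end{equation}

Now let $\nu (X)$ be any trial profile with values in $[-1,1]$. Since
$y\nu -\phi (y)\leq g(\nu )$, the value of $I$ at $m=\langle \nu \rangle $,
$m_{\alpha }=\langle X\nu \rangle /p$ is at most $\langle g(\nu )\rangle $.
Hence
\begin{equation}
\Psi +\langle g(\nu )\rangle \geq U(|\langle \nu \rangle |)
+b\,|\langle X\nu \rangle |^{p}.  \label{trial}
\end{equation}

\section{Multi-spin interactions and mixed phases}

We begin with three inequalities that every stable mixed state must satisfy.
In such a state $h$, $k$ and the variance
$V=\langle \mu ^{2}\rangle -m^{2}$ are positive.

The first comes from uniform profiles. Taking $\nu =t$ in Eq.~(\ref{trial}),
and using the convexity of $U(\sqrt{x})$ in $x$, we find
\begin{equation}
\Psi +g(t)\geq U(|t|)\geq U(m)+\frac{h}{2m}(t^{2}-m^{2}).
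\end{equation}
At $t=0$ the second inequality gives $U(m)\leq hm/2$. Setting $t=\mu (X)$,
averaging, and using Eq.~(\ref{equal}), we obtain
\begin{equation}
\frac{kQ}{p}=bQ^{p}\geq \frac{hV}{2m}\geq \frac{U(m)V}{m^{2}}.  \label{one}
\end{equation}

Next, let $\nu _{+}$ and $\nu _{-}$ be two profiles such that
$\langle g(\nu _{+})\rangle +\langle g(\nu _{-})\rangle \leq
2\langle g(\mu )\rangle $. Averaging Eq.~(\ref{trial}) over the two, and
using Eqs.~(\ref{equal}) and (\ref{one}), we get
\begin{equation}
\frac{|\langle X\nu _{+}\rangle |^{p}+|\langle X\nu _{-}\rangle |^{p}}
{2Q^{p}}\leq 1+\frac{U(m)}{bQ^{p}}\leq 1+\frac{m^{2}}{V}.  \label{two}
\end{equation}
The resulting bound involves neither the temperature, nor the couplings, nor
the spin distribution.

Finally, we choose the odd extensions of the two halves of $\mu $,
\begin{equation}
\nu _{\pm }(X)=\pm \,\mathrm{sgn}(X)\,\mu (\pm |X|),\qquad \mathrm{sgn}(0)=0.
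\end{equation}
They satisfy the required condition because $X$ is symmetric and $g$ is even,
with its minimum at zero. We have $\langle X\nu _{\pm }\rangle =Q\pm G$, where
$G=\langle |X|\mu \rangle $. By the binomial theorem, the left side of
Eq.~(\ref{two}) is at least $1+\binom{p}{2}G^{2}/Q^{2}$. The Cauchy--Schwarz
inequality gives $Q^{2}=\langle X(\mu -m)\rangle ^{2}\leq pvV$. Therefore
\begin{equation}
\langle |X|\mu \rangle \leq \sqrt{\frac{2v}{p-1}}\;m.  \label{three}
\end{equation}
In words, the magnetization of a stable mixed state has to come from sites
where the patterns nearly cancel. We apply these inequalities to several
cases.\bigskip

(A) \emph{For bimodal patterns and odd $p\geq 3$, there is no stable mixed
state, whatever the spin distribution, the couplings and the temperature.}

In a mixed state, the even part of the profile,
\begin{equation}
\mu _{e}(X)=\tfrac{1}{2}\big[\phi '(k|X|+h)-\phi '(k|X|-h)\big],
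\end{equation}
is strictly positive. As $X$ is an odd integer, $|X|\geq 1$, and $|X|>1$ with
positive probability. Thus
$\langle |X|\mu \rangle =\langle |X|\mu _{e}\rangle >\langle \mu _{e}\rangle
=m$. This contradicts Eq.~(\ref{three}), since $v=1$ and $p\geq 3$. The same
proof applies to any patterns with odd integer values, for odd $p\geq 2v+1$.

A local stability analysis would not be enough here. For Ising spins and
$p=3$, the configuration $\sigma _{i}=\mathrm{sgn}(X_{i}+2)$ has $m=Q=3/4$.
In the range of couplings where $k<h<3k$, every single spin flip raises its
energy.\bigskip

(B) \emph{For bimodal patterns and even $p$, every spin distribution has a
mixed phase. More precisely, let}
\begin{equation}
w=2^{-p}\binom{p}{p/2},\qquad T_{0}=\sup_{0<t<1}\frac{u(wt)}{w\,g(t)}>0.
\end{equation}
\emph{All stable states are mixed if $T<T_{0}$ and $\Psi _{SG}\geq \Psi _{F}$.
At a given $T$, the last condition holds for all large enough $J_{p}$.}

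The mechanism is the one known for $p=2$ \cite{vec}: a fraction $w$ of the
sites have $X=0$ and feel no spin-glass field. Such sites also distinguish
even from odd mixture states in the Hopfield model \cite{ags}. The value
$\Psi _{SG}$ is attained by a profile $\phi '(kX)$. Changing its value at
$X=0$ from $0$ to $t$ leaves $Q$ unchanged, so Eq.~(\ref{trial}) gives
\begin{equation}
\Psi \geq \Psi _{SG}+\beta u(wt)-w\,g(t).
\end{equation}
For $T<T_{0}$ we conclude that $\Psi >\Psi _{SG}\geq \Psi _{F}$, which
excludes both $m=0$ and $Q=0$. Also, $\Psi _{SG}\to \infty $ as
$J_{p}\to \infty $, while $\Psi _{F}$ does not depend on $J_{p}$. This proves
the statement.

Equation (\ref{three}) shows that no other mechanism is possible. Since
$|X|\geq 2$ on the remaining sites,
$\langle |X|\mu _{e}\rangle \geq 2[m-w\phi '(h)]$. Every stable mixed state
thus satisfies
\begin{equation}
w\,\phi '(h)\geq \Big(1-\frac{1}{\sqrt{2p-2}}\Big)m,  \label{free}
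\end{equation}
so the sites with $X=0$ carry most of the magnetization.

Let $T_{C}=\sup_{0<t<1}u(t)/g(t)$ be the ordering temperature of the pure
ferromagnet. For pair interactions, $T_{0}=wT_{C}$. If the spins are also of
GHS type, then $T_{C}=J_{0}\phi ''(0)$ and
$\phi '(h)\leq \phi ''(0)h=mT_{C}/T$. In this case, Eq.~(\ref{free}) shows
that the supremum $T_{M}$ of the temperatures reached by the mixed phase, as
$J_{p}$ varies, obeys
\begin{equation}
w\leq \frac{T_{M}}{T_{C}}\leq \frac{w}{1-(2p-2)^{-1/2}}.
\end{equation}
In particular, $T_{M}/T_{C}\sim \sqrt{2/(\pi p)}$ for large even $p$.\bigskip

(C) \emph{For patterns with any symmetric log-concave density, and spins of
GHS type, there is no stable mixed state for any $p\geq 3$.}

We use three standard facts \cite{prekopa,barlow}. Convolutions of
log-concave densities are log-concave. Their tail probabilities are
log-concave. A nonnegative variable with a log-concave density has second
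moment at most twice its squared mean.

Suppose that a stable mixed state exists, and put $Z=kX$ and $Y=h+Z$. The
density $f_{Z}$ is even and log-concave. Hence $S(z)=\Pr (|Z|>z)$ is both
convex and log-concave on $[0,\infty )$, with $S(0)=1$. We distinguish two
cases according to the value of $s_{0}=S(h)<1$.

(i) Suppose that $s_{0}\geq e^{-3/4}$, so that $s_{0}>0.47$. By
log-concavity, the function
\begin{equation}
\theta (y)=\frac{f_{Z}(y-h)-f_{Z}(y+h)}{f_{Z}(y-h)+f_{Z}(y+h)}
\end{equation}
is nondecreasing on the range of $|Y|$. We have
$h=\langle \theta (|Y|)\,|Y|\rangle $ and
$m=\langle \theta (|Y|)\,|\mu |\rangle $, while $\phi '(y)/y$ is
nonincreasing for $y>0$. Chebyshev's inequality for oppositely ordered
functions, with weight $|Y|$, gives
\begin{equation}
m\leq hA/d,\qquad A=\langle |\mu |\rangle ,\quad d=\langle |Y|\rangle .
\end{equation}
Let $B^{2}$ and $\tau ^{2}$ be the variances of $|\mu |$ and $|Y|$. Then
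$V=A^{2}+B^{2}-m^{2}$ and $kQ=\langle Y\mu \rangle -hm\leq dA+\tau B-hm$.
Equation (\ref{one}) implies $3hV\leq 2mkQ$, and hence
\begin{equation}
3(A^{2}+B^{2})\leq \frac{2m}{h}(dA+\tau B)+m^{2}
\leq 2A^{2}+\frac{2\tau AB}{d}+\frac{h^{2}A^{2}}{d^{2}}.
\end{equation}
It follows that
$(d^{2}-h^{2})A^{2}\leq 2\tau ABd-3B^{2}d^{2}\leq \tau ^{2}A^{2}/3$. As
$\tau ^{2}=\langle Z^{2}\rangle +h^{2}-d^{2}$, this means that
\begin{equation}
\langle Z^{2}\rangle \geq 4(d^{2}-h^{2}).  \label{mom}
\end{equation}

This inequality is homogeneous, so we may test it with $h=1$. By symmetry,
$d=\langle \max (1,|Z|)\rangle =1+\delta $, where
$\delta =\int_{1}^{\infty }S(z)dz$. The second-moment bound, applied to
$|Z|-1$ conditioned to be positive, gives
$\langle Z^{2}\rangle \leq 1+2\delta +2\delta ^{2}/s_{0}$. Equation
(\ref{mom}) then requires
\begin{equation}
6\delta \leq 1+(2/s_{0}-4)\,\delta ^{2}.
\end{equation}
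If $s_{0}\geq 1/2$, the last term is not positive. If $s_{0}<1/2$,
log-concavity gives $S(z)\leq 2^{-z}$ for $z\geq 1$, so $\delta <1$ and the
last term is smaller than $\delta $. In both cases $\delta \leq 1/5$. But
convexity gives $S(z)\geq s_{0}-(1-s_{0})(z-1)$ for $z\geq 1$. Thus
$\delta \geq s_{0}^{2}/[2(1-s_{0})]>1/5$, a contradiction.

(ii) Suppose that $s_{0}<e^{-3/4}$. The uniform profile $\nu =\phi '(h)$ and
the convexity of $U$ on $[0,1]$ give $\Psi \geq U(m)-hm+\phi (h)$. On the
other hand, Eq.~(\ref{equal}) reads
$\Psi =U(m)-hm-(1-1/p)kQ+\langle \phi (Y)\rangle $. Therefore
$\langle \phi (Y)\rangle -\phi (h)\geq 2kQ/3$. In terms of
\begin{equation}
D(z)=\tfrac{1}{2}[\phi (h+z)+\phi (h-z)]-\phi (h),\qquad K=2zD'-3D,
\end{equation}
this says that $\langle K(|Z|)\rangle \leq 0$. We show that this average is
in fact positive.

The function $\phi ''$ decreases to zero with $|y|$. It is thus a
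superposition, with nonnegative weights, of indicators of intervals $(-r,r)$.
The values $r>h$ have positive total weight, since $\phi ''>0$ everywhere. As
$K$ is linear in $\phi ''$, it suffices to prove
$\langle K\rangle \geq 0$ for one such indicator, with strict inequality if
$r>h$.

For this choice $0\leq D'(z)\leq z$. On $(0,h+r)$ we have $D''\geq 1/2$
wherever $D'>0$, and beyond $h+r$ we have $D''=0$. Hence $K'=2zD''-D'$ is
nonnegative before $h+r$ and negative after it. If $S(h+r)=0$, then
$\langle K\rangle =\int_{0}^{\infty }K'S\,dz\geq 0$. The inequality is strict
for $r>h$, because then $K'=z$ near the origin.

If $S(h+r)>0$, define $\lambda $ by $S(h+r)=e^{-\lambda (h+r)}$. By
log-concavity, $S(z)\geq e^{-\lambda z}$ before $h+r$ and
$S(z)\leq e^{-\lambda z}$ after it. In particular $a=\lambda h>3/4$. With
$c=\lambda r$, an integration by parts gives
\begin{equation}
\langle K\rangle \geq \int_{0}^{\infty }K'e^{-\lambda z}dz
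=\frac{1}{2\lambda ^{2}}\int_{a-c}^{a+c}(2|z|-1)e^{-|z|}dz.
\end{equation}
For $c\leq a$, the last integral is $2e^{-a}[(2a+1)\sinh c-2c\cosh c]$. It is
positive because
\begin{equation}
2c\coth c\leq 2a\coth a=2a+\frac{4a}{e^{2a}-1}<2a+1.
\end{equation}
For $t=c-a>0$, the integral is $2-M(t)-M(t+2a)$, where $M(z)=(2z+1)e^{-z}$.
Since $M$ decreases for $z>1/2$ and $e^{-3/2}<0.225$, this is at least
\begin{equation}
e^{-t}\,(2e^{t}-1.9-2.45\,t)\geq e^{-t}\,(t^{2}-0.45\,t+0.1)>0.
\end{equation}
This completes the proof.

Log-concavity cannot be weakened to smoothness and unimodality. Suppose that
$\omega =\Pr (|X|\leq s)>ps/\langle |X|\rangle $ for some $s>0$. For any
given $p$, this holds if the patterns follow an equal mixture of two centered
Gaussians of sufficiently different widths. Choose pair interactions with
$\beta J_{0}/2=b\langle |X|\rangle ^{p}$, which fixes $J_{0}/J_{p}$. Then
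$\Psi _{F}$ and $\Psi _{SG}$ are at most $\beta J_{0}/2$. The profile equal
to $t$ for $|X|\leq s$, and to $t\,\mathrm{sgn}X$ elsewhere, gives
\begin{equation}
\Psi \geq \tfrac{1}{2}\beta J_{0}\,t^{p}
\big[1+\omega ^{2}-p\,\omega s/\langle |X|\rangle \big]-g(t).
\end{equation}
For $t<1$ close to $1$ and large $\beta $, this exceeds $\beta J_{0}/2$, and
the stable states are mixed.\bigskip

(D) The GHS assumption can often be dropped. Let $f_{X}$ be the density of
$X$, and let
$\mathcal{F}_{p}=\langle X^{2}\rangle \langle (f_{X}'/f_{X})^{2}\rangle $ be
its standardized Fisher information. \emph{For symmetric log-concave patterns
with $\mathcal{F}_{p}\leq (2p/5)^{2}$, there is no stable mixed state for any
spin distribution. This covers Gaussian and uniform patterns for all
$p\geq 3$, and all symmetric log-concave patterns for $p\geq 8$.}

We use Eq.~(\ref{two}) with $\nu _{+}=\nu _{-}=\nu $, where $\nu $ is the odd
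nondecreasing profile such that $|\nu |$ and $|\mu |$ have the same
distribution. Writing $Q^{\ast }=\langle X\nu \rangle $ and
$y^{6}=\langle \mu ^{2}\rangle /V$, with $y>1$, we have
$(Q^{\ast }/Q)^{p}\leq y^{6}$.

Define $x(\gamma )$ by $\Pr (X>x(\gamma ))=\gamma $, and set
$R(\gamma )=\int_{0}^{\gamma }x(t)dt$ and $L(\gamma )=f_{X}(x(\gamma ))$.
Then $R''=-1/L$. Also $L'=-(f_{X}'/f_{X})(x(\gamma ))$ is nonincreasing, so
$L$ is concave and $1/L$ is convex. For each level $s>0$, write
$\Pr (\pm \mu >s)=\gamma \pm \epsilon $, so that $\Pr (\nu >s)=\gamma $.
Integration over the levels with $\gamma >0$ gives $m=2\int \epsilon \,ds$
and
\begin{equation}
Q^{\ast }-Q=\int \big[2R(\gamma )-R(\gamma +\epsilon )-R(\gamma -\epsilon )
\big]ds\geq \int \frac{\epsilon ^{2}}{L(\gamma )}\,ds.
\end{equation}
Here we wrote the bracket as
$\int_{-\epsilon }^{\epsilon }(\epsilon -|t|)\,dt/L(\gamma +t)$ and used the
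convexity of $1/L$. In the same way,
\begin{equation}
2\int L(\gamma )\,ds=-\langle \nu f_{X}'/f_{X}\rangle
\leq \big[\mathcal{F}_{p}\langle \mu ^{2}\rangle /(pv)\big]^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality,
$m^{2}/4\leq (Q^{\ast }-Q)\int L(\gamma )ds$. Since $Q^{2}\leq pvV$,
\begin{equation}
\frac{Q^{\ast }}{Q}\geq 1+\frac{m^{2}}
{2\sqrt{\mathcal{F}_{p}V\langle \mu ^{2}\rangle }}
\geq 1+\frac{5}{4p}\,(y^{3}-y^{-3}).
\end{equation}
As $(1+z/p)^{p}$ increases with $p$ for $z>0$, it follows that
$y^{2}\geq 1+\frac{5}{12}(y^{3}-y^{-3})$. Dividing by $y^{2}-1$, we find
$12y^{3}\geq 5(y^{4}+y^{2}+1)$. This is impossible, because
\begin{equation}
5y^{4}-12y^{3}+5y^{2}+5=5\big(y^{2}-\tfrac{6}{5}y-\tfrac{1}{2}\big)^{2}
+\big(\tfrac{14}{5}y^{2}-6y+\tfrac{15}{4}\big),
\end{equation}
and the last quadratic has discriminant $-6$.

It remains to check the examples. For Gaussian patterns,
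$\mathcal{F}_{p}=1$. In general, $\mathcal{F}_{p}$ is nonincreasing in $p$
\cite{abbn}. For uniform patterns, direct integration gives
$\mathcal{F}_{3}=\frac{\sqrt{3}}{2}\ln (2+\sqrt{3})<36/25$. Finally, the sum
of three independent variables with a common density $f$ has Fisher
information at most $\frac{3}{2}\Vert f\Vert _{TV}^{2}$, where
$\Vert f\Vert _{TV}$ is the total variation of $f$ (Ref.~\cite{bcg},
Proposition 4.1). An even log-concave density has
$\Vert f\Vert _{TV}=2f(0)$ and $vf(0)^{2}\leq 1/2$ \cite{hensley}. Hence
$\mathcal{F}_{p}\leq \mathcal{F}_{3}\leq 9$, which suffices for
$p\geq 8$.\bigskip

(E) We now turn to the phase diagrams. Since $\phi ''\leq 1$,
Eq.~(\ref{state}) gives $Q\leq kpv=p^{2}vbQ^{p-1}$. A stable state thus has
either $Q=0$ or $Q^{p-2}\geq 1/(p^{2}vb)$. \emph{Spin-glass order always sets
in discontinuously}, as it does for spherical spins \cite{mvs}.

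Whenever the mixed phase is absent, $\Psi =\max (\Psi _{F},\Psi _{SG})$, and
the diagram follows from two problems in one variable. The paramagnetic
border is $T=\max (T_{C},T_{G})$, where
\begin{equation}
T_{G}=\frac{J_{p}}{p!}\,\sup_{q>0}\frac{q^{p}}{I(0,q,\dots ,q)},
\end{equation}
and the two ordered phases meet on the first-order line
$\Psi _{F}=\Psi _{SG}$.

\emph{For bimodal patterns, odd $p$, pair interactions and spins of GHS type,
this line is reentrant along its whole length: cooling can turn the
ferromagnet into the spin glass, but never the reverse.}

To see this, take a point of the line with $T<T_{C}$. The field $h$ of the
ferromagnet is the unique positive root of $h=\beta J_{0}\phi '(h)$. For a
coexisting spin-glass profile $\mu =\phi '(kX)$, averaging
$\Psi +g(t)\geq \beta J_{0}t^{2}/2$ with $t=\mu $ gives
$2kQ\geq p\beta J_{0}\langle \mu ^{2}\rangle $. Write
$|\mu |=\kappa \,\phi '(k)$, where $\kappa (X)\geq 1$. Since $|X|\leq p$,
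\begin{equation}
\langle p\kappa ^{2}-2|X|\kappa \rangle \geq p-2\langle |X|\rangle \geq 0.
\end{equation}
The last step uses $\langle |X|\rangle =3/2$ for $p=3$, and
$\langle |X|\rangle \leq \sqrt{p}$ for $p\geq 5$. Thus
$p\langle \mu ^{2}\rangle \geq 2Q\phi '(k)$, which gives
$k\geq \beta J_{0}\phi '(k)$ and hence $k\geq h$.

It follows that $\langle g(\mu )\rangle >g(m)$, where $m=\phi '(h)$, and so
$bQ^{p}>U(m)$ by Eq.~(\ref{equal}). The one-sided derivatives of $\Psi _{SG}$
and $\Psi _{F}$ with respect to $\ln \beta $ are values of $bQ^{p}$ and
$U(m)$ at maximizers. Therefore $\Psi _{SG}-\Psi _{F}$ can only cross zero
upwards as $\beta $ increases, as claimed.

At low temperatures, $T\Psi _{F}\to J_{0}/2$ and
$T\Psi _{SG}\to J^{\ast }/2$, where
$J^{\ast }=2J_{p}(\langle |X|\rangle /p)^{p}/p!$. For $p=3$ we have
$J^{\ast }=J_{3}/24$. If $T_{C}>T_{G}$ and $J_{0}<J^{\ast }$, cooling thus
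produces the paramagnet, the ferromagnet and the spin glass, in this order.
If $J_{0}>J^{\ast }$, the ferromagnet is stable at all $T<T_{C}$.

\section{Conclusions}

We have determined when the multi-spin van Hemmen model with bimodal patterns
has a mixed phase, for every even distribution of bounded spins and every
combination of ferromagnetic interactions. The answer depends only on the
parity of $p$. For even $p$, the mixed phase is sustained by the sites where
the patterns cancel. The spherical model misses this effect because its spins
respond linearly to the local field, so these sites are no easier to polarize
than the others.

For symmetric log-concave patterns the parity plays no role, and the mixed
phase is absent under the conditions of cases (C) and (D). We have not
settled the case of general log-concave patterns with $3\leq p\leq 7$ and
spins that are not of GHS type. The effect of a random field on the parity
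rule also remains open.

\end{document}
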